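\documentclass[12pt]{amsart}
\usepackage{amssymb,url}

\newfont{\wncyr}{wncyr10 at 12pt}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ra}{\longrightarrow}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\isom}{\cong}
\newcommand{\Sha}{\mbox{\wncyr Sh}}

\newenvironment{ProofOf}[1]{\par\noindent{\em Proof of #1.}}%
                        {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}

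\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Invisible 3-torsion in the Tate-Shafarevich group]%
{Invisible 3-torsion in the Tate-Shafarevich group \\ of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We show that two elements of order $3$ in the Tate-Shafarevich group
  of an elliptic curve need not be visible in a common abelian
  surface. This contrasts with theorems of Mazur, for one element of
  order $3$, and of Fisher, for two elements of order $2$. We construct
  infinitely many examples over every number field containing the cube
  roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$ and an elliptic curve $E/k$. The torsors under
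$E$ are classified by the Galois cohomology group $H^1(k,E)$. Those
that have a point over every completion of $k$ make up the
Tate-Shafarevich group $\Sha(E/k)$. Mazur proposed that one should
look for these genus one curves inside abelian varieties of small
dimension.

\begin{Definition}
  A subgroup $G \subset H^1(k,E)$ is {\em visible} in an abelian
  variety $A/k$ if $E$ can be embedded as an abelian subvariety of $A$
  in such a way that $G$ maps to zero in $H^1(k,A)$.
\end{Definition}

An element of order $n$ in $\Sha(E/k)$ is always visible in dimension
$n$, as was noted by Agashe and Stein \cite{AS}. An abelian surface
suffices for $n=2$, even without local solubility (Klenke
\cite{Klenke}), and also for $n=3$ (Mazur \cite{Mazur}). In the other
direction, Fisher \cite{invis} found elements of orders $6$ and $7$
for which no abelian surface suffices, and Bruin and Fisher \cite{BF}
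found elements of order $4$ for which no principally polarised abelian
surface suffices.

In the computations of Cremona and Mazur \cite{CM} it often happens
that one abelian surface accounts for a whole subgroup
$(\Z/n\Z)^2 \subset \Sha(E/\Q)$. Mazur drew attention to this in the
introduction to \cite{Mazur}. Banwait, Caro and Chidambaram \cite{BCC}
showed that a surface chosen to make one element visible can fail to
make the others visible. Fisher \cite{vis2} then proved that for $n=2$
a suitable choice is always possible: each subgroup
$(\Z/2\Z)^2 \subset \Sha(E/k)$ is visible in some abelian surface.
This leaves the question of whether Mazur's theorem for $n=3$ extends
to pairs in the same way.

Our main result is that it does not.

\begin{Theorem}
  \label{thm:main}
  Let $k$ be a number field containing a primitive cube root of unity.
  There are elliptic curves $E/k$, with infinitely many different
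  $j$-invariants, such that
  \begin{enumerate}
  \item $E(k)$ is finite and $\Sha(E/k)[3^\infty] \isom (\Z/3\Z)^2$,
  \item $\Sha(E/k)[3]$ is not visible in any abelian surface, and
  \item $\Sha(E/k)[3]$ is visible in an abelian threefold.
  \end{enumerate}
\end{Theorem}

The elliptic curves that are $3$-congruent to $E$ form infinite
families, and we rule them all out at once by a reciprocity law. The
hypothesis on $k$ is essential to our method. We do not know whether
there are such examples over $\Q$.

Section~\ref{sec:3sel} reduces part (ii) to a question about rational
points on $3$-congruent curves. Our Selmer elements come from certain
unramified cubic extensions, which we construct in
Section~\ref{sec:cubic}. The reciprocity law is proved in
Section~\ref{sec:recip}. In Section~\ref{sec:hesse} we find curves
whose $3$-Selmer group is exactly the one we want, and in
Section~\ref{sec:vis} we deduce Theorem~\ref{thm:main}. The last
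section compares the cases $n=2$ and $n=3$.

\section{The $3$-Selmer group}
\label{sec:3sel}

From now on $k$ is a number field containing a primitive cube root of
unity $\zeta$. In particular $k$ has no real places. We write $\OO_k$
for its ring of integers, and $G_k$ for its absolute Galois group.

For an abelian variety $A/k$ we have the connecting map
\[ \delta_A : A(k) \ra H^1(k,A[3]). \]
Its kernel is $3A(k)$, and its image is the kernel of
$H^1(k,A[3]) \to H^1(k,A)$. The Selmer group
$S^{(n)}(E/k) \subset H^1(k,E[n])$ consists of the classes that come
from a point of $E(k_v)$ at each place $v$. It is an extension of
$\Sha(E/k)[n]$ by $E(k)/nE(k)$. Multiplication by $3$ induces a map
$S^{(9)}(E/k) \to S^{(3)}(E/k)$, whose image contains
$\delta_E(E(k))$.

Let $K/k$ be a quadratic extension, with quadratic character $\chi$.
Let $M$ be the group $\F_3$ with $G_k$ acting via $\chi$. We shall be
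concerned with elliptic curves $E/k$ for which $G_k$ acts on $E[3]$ as
multiplication by $\chi$. Each $T \in E[3]$ then gives a map of Galois
modules $M \to E[3]$ sending $1$ to $T$. We write $xT$ for the image
of $x \in H^1(k,M)$ under this map. If $T_1,T_2$ is a basis for $E[3]$
then every element of $H^1(k,E[3])$ is uniquely of the form
\begin{equation}
  \label{decomp}
  x_1 T_1 + x_2 T_2 \quad \text{ with } x_1,x_2 \in H^1(k,M).
\end{equation}

Reductions of the following kind are used in \cite{invis}. We give a
proof that allows for the $3$-isogenies our curves have.

\begin{Lemma}
  \label{lem:reduce}
  Suppose that $G_k$ acts on $E[3]$ via $\chi$, and that $E(k)$ is
  finite. Let $0 \not= a \in H^1(k,M)$. If the image of
  $\{ aT : T \in E[3] \}$ in $H^1(k,E)$ is visible in an abelian
  surface, then there is an elliptic curve $F/k$ such that $G_k$ acts
  on $F[3]$ via $\chi$, and $aT \in \delta_F(F(k))$ for all
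  $T \in F[3]$.
\end{Lemma}

\begin{proof}
  Let $A \supset E$ be the abelian surface. By Poincar\'e reducibility
  there is an elliptic curve $F \subset A$, defined over $k$, with
  $E + F = A$. The quotient $E' = A/F$ is isogenous to $E$. So $E'(k)$
  is finite, and both composition factors of $E'[3]$ are isomorphic to
  $M$. In particular no quotient of $E'[3]$ has a non-zero
  $G_k$-invariant element, and $m = \# E'(k)$ is prime to $3$.

  Let $T \in E[3]$. By hypothesis the image of $aT$ in $H^1(k,A[3])$
  is $\delta_A(P)$ for some $P \in A(k)$. Since
  $m^2 \equiv 1 \pmod{3}$ we may replace $P$ by $m^2 P$, and so assume
  that $P \in F(k)$. It follows that $aT$ maps to zero in
  $H^1(k,E'[3])$.

  Put $D = E[3] \cap F[3]$. The cokernel of the injection
  $E[3]/D \to E'[3]$ has no non-zero invariants, so the induced map on
  $H^1$ is injective. Therefore $aT$ maps to zero in $H^1(k,E[3]/D)$.
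  As $a \not= 0$, and $E[3]/D$ is a direct sum of copies of $M$, this
  forces $T \in D$. Since $T$ was arbitrary, we have $E[3] = F[3]$ as
  subgroups of $A$.

  Finally $A[3]/F[3] \isom E'[3]$ has no non-zero invariants, and so
  $H^1(k,F[3])$ injects into $H^1(k,A[3])$. With $T$ and $P$ as above
  we conclude that $aT = \delta_F(P)$.
\end{proof}

We also need two standard local facts.

\begin{Lemma}
  \label{lem:nonsplit}
  If $v \nmid 3$ is a prime of $k$ that does not split in $K$, then
  $H^1(k_v,M) = 0$.
\end{Lemma}

\begin{proof}
  We have $H^0(k_v,M) = 0$. Since $\zeta \in k$, the module $M$ is its
  own Cartier dual, and so $H^2(k_v,M) = 0$ by local duality. Now
  apply the local Euler characteristic formula.
\end{proof}

\begin{Lemma}
  \label{lem:local}
  Let $v$ be a prime of $k$, and let $F/k_v$ be an elliptic curve with
  $F[3] \subset F(k_v)$, so that
  $H^1(k_v,F[3]) = \Hom(G_{k_v},F[3])$.
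  \begin{enumerate}
  \item If $|j(F)|_v > 1$ then $F$ has split multiplicative reduction.
    The $3$-torsion points on the identity component of the N\'eron
    model form a group $\ell$ of order $3$, and
    $\delta_F(F(k_v)) = \Hom(G_{k_v},\ell)$.
  \item If $|j(F)|_v \leqslant 1$ and $v \nmid 3$ then $F$ has good
    reduction, and $\delta_F(F(k_v))$ is the group of unramified
    homomorphisms.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  (i) By \cite[Chapter V]{Sil} the curve $F$ is the twist of a Tate
  curve by a character of order at most $2$. Galois acts via this
  character on a quotient of $F[3]$ of order $3$, so the character is
  trivial. Thus $F(k_v) = k_v^\times/q^{\Z}$, the identity component
  is the image of the units, and $\ell = \mu_3$. The composite of
  $k_v^\times \to F(k_v)$ with $\delta_F$ is the Kummer map
  $k_v^\times \to \Hom(G_{k_v},\mu_3)$, which is surjective.

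  (ii) The curve has potentially good reduction, so inertia acts on
  its $3$-adic Tate module through a finite group. This group is
  trivial mod $3$, and hence trivial. So $F$ has good reduction; see
  \cite[Sections 1 and 2]{ST}. The last statement is the usual
  description of the local image at a good prime not dividing $3$.
\end{proof}

\section{Unramified cubic extensions}
\label{sec:cubic}

Let $K$ be a number field containing $\zeta$, and let $L/K$ be a
cyclic cubic extension that is unramified at all primes. We write
$L = K(\theta)$ with $\theta^3 = \alpha \in K^\times$, and define a
character $a : G_K \to \F_3$ by
\begin{equation}
  \label{def:a}
  g(\theta) = \zeta^{a(g)} \theta.
\end{equation}
Since $L/K$ is unramified, we have $(\alpha) = \fa^3$ for some
fractional ideal $\fa$ of $K$.

\begin{Definition}
  \label{def:linked}
  The unramified cyclic cubic extension $L/K$ is {\em self-linked} if
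  \begin{enumerate}
  \item every prime of $K$ dividing $3$ splits in $L$, and
  \item the Artin symbol $(\fa, L/K)$ is non-trivial.
  \end{enumerate}
\end{Definition}

Principal ideals have trivial Artin symbol, so (ii) is independent of
the choice of $\alpha$. The symbol in (ii) is an arithmetic analogue
of a self-linking number. It has been studied in connection with Kim's
arithmetic Chern-Simons invariants; see \cite{AC,BCGKPT}. We shall not
need that interpretation.

Unramified extensions of quadratic fields are classically obtained
from elements whose norm is a perfect power; see for example
\cite{Yam}. The next lemma follows this method, while also controlling
the Artin symbol.

\begin{Lemma}
  \label{lem:exist}
  There exist a quadratic extension $K/k$ and a self-linked extension
  $L/K$ with the following properties.
  \begin{enumerate}
  \item The primes of $k$ dividing $3$ split in $K$, and at least one
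    prime of $k$ ramifies in $K$.
  \item The extension $L/k$ is Galois, and the
    character~\eqref{def:a} is the restriction of a unique class in
    $H^1(k,M)$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Choose a principal prime ideal $\fp = (z)$ of $\OO_k$ not dividing
  $3$. Then choose a prime $\fq \nmid 6z$ such that $z^3 = w^2$ for
  some $w \in k_\fq$. By the Chinese remainder theorem there exists
  $u \in \OO_k$ such that
  \begin{itemize}
  \item $u$ is not a cube mod $\fp$ (and in particular
    $u \notin \fp$),
  \item $\ord_\fq(u - 2w) = 1$, and
  \item $u \equiv 1 + z^3 \pmod{3^N}$, where $N$ is a large integer.
  \end{itemize}
  The first condition can be met since $\OO_k/\fp$ contains a
  primitive cube root of unity. Let $\alpha$ and $\alpha'$ be the
  roots of
  \begin{equation}
    \label{quad}
    X^2 - uX + z^3,
  \end{equation}
  and put $K = k(\alpha)$. The discriminant $(u-2w)(u+2w)$ has
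  valuation $1$ at $\fq$. So $K/k$ is a quadratic extension ramified
  at $\fq$.

  Let $v \mid 3$ be a prime of $k$. The polynomial~\eqref{quad} is
  $v$-adically close to $(X-1)(X-z^3)$, which has distinct roots. For
  $N$ sufficiently large its roots therefore lie in $k_v$, and are so
  close to $1$ and $z^3$ that they are cubes. Thus $v$ splits in $K$,
  and $\alpha$ is a cube in both completions above $v$.

  Modulo $\fp$ the polynomial~\eqref{quad} is $X(X-u)$. So $\fp$
  splits in $K$ as $\fa \fa'$, where $\alpha \equiv 0$ and
  $\alpha' \equiv u \pmod{\fa}$, and the other way round mod $\fa'$.
  Since $\alpha \alpha' = z^3$ it follows that $(\alpha) = \fa^3$. We
  put
  \[ L = K(\sqrt[3]{\alpha}) = K(\sqrt[3]{\alpha'}). \]
  As $\alpha'$ is not a cube in $\OO_K/\fa = \OO_k/\fp$, this is a
  cubic extension in which $\fa$ is inert. It is unramified away from
  $3$ because $(\alpha)$ is the cube of an ideal, and we have seen
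  that the primes dividing $3$ split. So $L/K$ is self-linked.

  The non-trivial element of $\Gal(K/k)$ inverts the class of $\alpha$
  in $K^\times/(K^\times)^3$, and fixes $\zeta$. Therefore $L/k$ is
  Galois and $a \in H^1(K,M)^{\Gal(K/k)}$. Since $[K:k]$ is prime to
  $3$, restriction identifies this last group with $H^1(k,M)$.
\end{proof}

\begin{Example}
  For $k = \Q(\zeta)$ we may take $\alpha$ to be a root of
  $X^2 - 9 \zeta X + 8$. Here $z = 2$ is prime and $9 \zeta$ is not a
  cube mod $2$. The $3$-adic roots are congruent to $\pm 1$ mod $9$,
  and so are cubes. The discriminant $81 \zeta^2 - 32$ has norm
  $10177$, which is odd and not a square, so $K/k$ is ramified.
\end{Example}

\section{A reciprocity law}
\label{sec:recip}

In this section $K$ is any number field containing $\zeta$, and $L/K$
is a self-linked extension, with $\theta$, $\fa$ and $a$ as in
Section~\ref{sec:cubic}. Let $F/K$ be an elliptic curve with
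$F[3] \subset F(K)$. For $T \in F[3]$ we have the homomorphism
$aT \in \Hom(G_K,F[3]) = H^1(K,F[3])$.

\begin{Theorem}
  \label{thm:recip}
  Suppose that every prime of bad reduction for $F$ splits in $L$. If
  $0 \not= T \in F[3]$ then $aT$ is not in the image of
  $S^{(9)}(F/K) \to S^{(3)}(F/K)$.
\end{Theorem}

Statements of this type are usually proved by computing the
Cassels-Tate pairing. For curves with split $3$-torsion such
computations were made by Cassels \cite{CaVI} and Fisher \cite{CTPPS}.
We need a result that applies to all $F$ at once, and for this we argue
directly from class field theory. The first step is to extract two
cubic characters from a hypothetical lift of $aT$.

\begin{Lemma}
  \label{lem:chars}
  Let $0 \not= T \in F[3]$, and suppose that $aT$ lifts to
  $S^{(9)}(F/K)$. Then there are characters $\psi : G_K \to \F_3$ and
  $c : G_L \to \F_3$, unramified away from $3$ and the primes of bad
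  reduction for $F$, such that for all $g \in G_K$ and $h \in G_L$ we
  have
  \begin{align}
    \label{cube} c(g^3) &= a(g), \\
    \label{conj} c(g^{-1} h g) &= c(h) + a(g) \psi(h).
  \end{align}
\end{Lemma}

\begin{proof}
  Let $x : G_K \to F[9]$ be a cocycle representing the lift. As $G_K$
  acts trivially on $F[3]$, we have $3x(g) = a(g) T$ for all
  $g \in G_K$. Choose $Q \in F[9]$ with $3Q = T$, and a group
  homomorphism $\lambda : F[9] \to \Z/9\Z$ with $\lambda(Q) = 1$. The
  map $g \mapsto gQ - Q$ is a homomorphism $G_K \to F[3]$. So we may
  define a character $\psi : G_K \to \F_3$ by
  \[ 3 \psi(g) = \lambda(gQ - Q). \]

  Let $b = \lambda \circ x : G_K \to \Z/9\Z$. For any $h \in G_K$ we
  have $x(h) \equiv a(h) Q$ modulo $F[3]$. This shows that
  $b \equiv a \pmod{3}$, and also that
  $g x(h) - x(h) = a(h)(gQ - Q)$. The cocycle relation for $x$
  therefore gives
  \begin{equation}
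    \label{cocycle}
    b(gh) = b(g) + b(h) + 3 \psi(g) a(h)
    \quad \text{ for all } g,h \in G_K.
  \end{equation}
  On $G_L = \ker(a)$ we may write $b = 3c$, and by~\eqref{cocycle} the
  map $c : G_L \to \F_3$ is a homomorphism.

  Applying~\eqref{cocycle} twice we find
  \[ b(g^3) = 3 b(g) + 3(1+2) \psi(g) a(g) = 3 a(g), \]
  which is~\eqref{cube}. For $h \in G_L$ we apply~\eqref{cocycle} to
  each side of $g (g^{-1} h g) = h g$ to get
  \[ b(g) + b(g^{-1} h g) = b(h) + b(g) + 3 \psi(h) a(g), \]
  which is~\eqref{conj}.

  Let $I \subset G_K$ be an inertia group at a prime of good reduction
  not dividing $3$. Then $I$ acts trivially on $F[9]$, so $\psi$
  vanishes on $I$. Being a Selmer element, the class of $x$ restricts
  to zero in $H^1(I,F[9]) = \Hom(I,F[9])$. So $x$ vanishes on $I$, and
  hence so does $c$.
\end{proof}

\begin{ProofOf}{Theorem~\ref{thm:recip}}
  Suppose that $aT$ does lift, and let $\psi$ and $c$ be as in
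  Lemma~\ref{lem:chars}. For primes $v$ of $K$ and $w$ of $L$, local
  class field theory turns these into characters
  $\psi_v : K_v^\times \to \F_3$ and $c_w : L_w^\times \to \F_3$. We
  normalise so that uniformisers correspond to arithmetic Frobenius
  elements. There are no real places, so global reciprocity gives
  \begin{equation}
    \label{global}
    \sum_w c_w(\theta) = 0 \quad \text{ and } \quad
    \sum_v \psi_v(\zeta) = 0.
  \end{equation}
  We claim that for every prime $v$ of $K$ we have
  \begin{equation}
    \label{localterm}
    \sum_{w \mid v} c_w(\theta)
    = \ord_v(\fa) \, a(\Frob_v) - \psi_v(\zeta).
  \end{equation}

  First suppose that $v$ is inert in $L$, and let $w$ be the prime
  above it. By hypothesis $v \nmid 3$ and $F$ has good reduction at
  $v$. So $\psi_v$ and $c_w$ are unramified. In particular
  $\psi_v(\zeta) = 0$. If $g \in G_K$ is a Frobenius element for $v$
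  then $g^3$ is a Frobenius element for $w$. By~\eqref{cube} we have
  \[ c_w(\theta) = \ord_w(\theta) \, c(g^3) = \ord_v(\fa) \, a(g), \]
  as required.

  Now suppose that $v$ splits in $L$, so that $a(\Frob_v) = 0$. Fix a
  $K$-embedding $\iota : \overline{K} \to \overline{K}_v$, and use it
  to identify $G_{K_v}$ with a subgroup of $G_L$. Pick
  $\sigma \in G_K$ with $a(\sigma) = 1$. The primes $w_0,w_1,w_2$
  above $v$ are given by the embeddings $\iota \circ \sigma^j$ for
  $j = 0,1,2$. The $j$th embedding identifies $L_{w_j}$ with $K_v$,
  sends $\theta$ to $\zeta^j \iota(\theta)$, and induces the inclusion
  $h \mapsto \sigma^{-j} h \sigma^j$ of $G_{K_v}$ in $G_L$.
  By~\eqref{conj} we therefore have $c_{w_j} = c_{w_0} + j \psi_v$ as
  characters of $K_v^\times$. Writing $\theta_0 = \iota(\theta)$ we
  obtain
  \[ \sum_{w \mid v} c_w(\theta)
    = \sum_{j=0}^2 \big( c_{w_0}(\theta_0) + j \, c_{w_0}(\zeta)
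    + j \, \psi_v(\theta_0) + j^2 \, \psi_v(\zeta) \big)
    = - \psi_v(\zeta). \]
  This proves the claim.

  Summing~\eqref{localterm} over all $v$, and using~\eqref{global},
  shows that $\fa$ has trivial Artin symbol. This contradicts
  Definition~\ref{def:linked}(ii).
\end{ProofOf}

The reason for considering two classes rather than one is that the
hypothesis on the bad primes then holds automatically.

\begin{Corollary}
  \label{cor:nopair}
  There is no elliptic curve $F/K$ with $F[3] \subset F(K)$ such that
  $aT \in \delta_F(F(K))$ for all $T \in F[3]$.
\end{Corollary}

\begin{proof}
  Suppose that $F$ is such a curve, and let $v \nmid 3$ be a prime of
  bad reduction. By Lemma~\ref{lem:local}, applied over $K$, the
  homomorphisms in $\delta_F(F(K_v))$ all take values in one subgroup
  $\ell \subset F[3]$ of order $3$. Taking $T \notin \ell$ we see that
  $a$ vanishes on $G_{K_v}$, in other words $v$ splits in $L$. The
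  primes dividing $3$ split in $L$ by Definition~\ref{def:linked}(i).
  So Theorem~\ref{thm:recip} applies to $F$. This is a contradiction,
  since every element of $\delta_F(F(K))$ lifts to $S^{(9)}(F/K)$.
\end{proof}

\section{The Hesse pencil}
\label{sec:hesse}

We now fix $K$, $L$ and $a \in H^1(k,M)$ as in Lemma~\ref{lem:exist}.
The aim of this section is to prove the following.

\begin{Proposition}
  \label{prop:curves}
  There are elliptic curves $E/k$, with infinitely many different
  $j$-invariants, such that
  \begin{enumerate}
  \item $G_k$ acts on $E[3]$ via $\chi$,
  \item every prime of $K$ at which $E/K$ has bad reduction splits in
    $L$, and
  \item $S^{(3)}(E/k) = \{ aT : T \in E[3] \}$.
  \end{enumerate}
\end{Proposition}

We first cut down a Selmer group one prime at a time, in the manner of
Mazur and Rubin \cite{MR}. We then use a theorem of Kai \cite{Kai} to
find curves with the chosen local conditions. Kai's theorem has been
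combined with descent in a similar way by Koymans and Pagano \cite{KP}
and by Zywina \cite{Zy}.

Let $S_1$ and $S_2$ be disjoint finite sets of primes of $k$, whose
union contains the primes dividing $3$. We define the finite group
\[ H(S_1,S_2) = \left\{ x \in H^1(k,M) \, \left| \,
  \begin{aligned}
    & x_v \text{ is unramified for all } v \notin S_1 \cup S_2 \\
    & x_v = 0 \text{ for all } v \in S_2
  \end{aligned} \right. \right\}, \]
where $x_v$ is the image of $x$ in $H^1(k_v,M)$.

\begin{Lemma}
  \label{lem:sets}
  We may choose $S_1$ and $S_2$ so that $S_1$ contains the primes
  dividing $3$, every prime in $S_1 \cup S_2$ splits completely in
  $L$, and
  \[ H(S_1,S_2) = H(S_2,S_1) = \F_3 \, a. \]
\end{Lemma}

\begin{proof}
  The first two conditions hold for $S_1 = \{ v \mid 3 \}$ and
  $S_2 = \emptyset$. Whenever they hold, both groups contain $a$, by
  Lemma~\ref{lem:nonsplit} and the fact that $L/K$ is unramified. It
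  therefore suffices to show that if either group is larger than
  $\F_3 \, a$, then we can shrink it without changing the other.

  Suppose that $x \in H(S_1,S_2)$ is not a multiple of $a$. Since
  restriction to $G_K$ is injective, $x$ is non-zero on
  $G_L = \ker(a)$. By the Chebotarev density theorem there is a prime
  $v_0 \notin S_1 \cup S_2$ that splits completely in $L$ and has
  $x_{v_0} \not= 0$. Put $S'_2 = S_2 \cup \{v_0\}$. Then $H(S_1,S'_2)$
  is a proper subgroup of $H(S_1,S_2)$.

  Let $y \in H(S'_2,S_1)$. The cup product for the pairing
  $M \times M \to \F_3 \isom \mu_3$ satisfies
  $\sum_v \inv_v (x_v \cup y_v) = 0$. For $v \in S_1$ we have
  $y_v = 0$, and for $v \in S_2$ we have $x_v = 0$. For
  $v \notin S_1 \cup S'_2$ both classes are unramified, and so their
  cup product is zero. Hence $x_{v_0} \cup y_{v_0} = 0$. But $x_{v_0}$
  spans the unramified subgroup of $H^1(k_{v_0},M)$, and this subgroup
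  is its own annihilator under local duality. So $y$ is unramified at
  $v_0$. This proves that $H(S'_2,S_1) = H(S_2,S_1)$.

  If instead $H(S_2,S_1)$ is too large, then the same argument applies
  with the new prime added to $S_1$.
\end{proof}

For $t^3 \not= 1$ we consider the elliptic curve
\[ C_t : \quad X^3 + Y^3 + Z^3 = 3 t XYZ \]
with identity $(1:-1:0)$. We refer to \cite{AD} for the basic
properties of this family. We have
\begin{equation}
  \label{jinv}
  j(C_t) = \frac{27 t^3 (t^3+8)^3}{(t^3-1)^3}.
\end{equation}
The $3$-torsion points are the nine base points of the pencil. A basis
is given by $T_1 = (1:-\zeta:0)$ and $T_2 = (0:1:-1)$.

\begin{Lemma}
  \label{lem:cusps}
  Let $v$ be a prime of $k$, and let $t \in k_v$ with $t^3 \not= 1$.
  \begin{enumerate}
  \item If $|3t|_v > 1$ then the image of $C_t(k_v)$ in
    $H^1(k_v,C_t[3])$ is $\Hom(G_{k_v}, \langle T_1 \rangle)$.
  \item If $v \nmid 3$ and $|t-1|_v < 1$ then this image is
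    $\Hom(G_{k_v}, \langle T_2 \rangle)$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  In both cases~\eqref{jinv} gives $|j(C_t)|_v > 1$. So we need only
  identify the subgroup $\ell$ in Lemma~\ref{lem:local}(i). After
  scaling, the equation for $C_t$ defines an integral model whose
  special fibre is the triangle
  \[ XYZ = 0 \quad \text{ or } \quad
    \prod_{i=0}^2 (X + \zeta^i Y + \zeta^{2i} Z) = 0 \]
  respectively. In the first case the identity and $T_1$ reduce to
  smooth points on the side $Z=0$. In the second case the identity and
  $T_2$ reduce to smooth points on the side $X+Y+Z=0$. The smooth
  locus of our model maps to the N\'eron model, and the smooth part of
  each side, being connected, maps to a single component. Therefore
  $T_1 \in \ell$ in case (i), and $T_2 \in \ell$ in case (ii).
\end{proof}

We use the following consequence of the asymptotic formula in
\cite[Theorem~1.1]{Kai}, which is the analogue for number fields of
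the theorem of Green, Tao and Ziegler.

\begin{Theorem}[Kai]
  \label{thm:kai}
  Let $\pi_1, \ldots, \pi_m \in \OO_k[U,V]$ be polynomials of degree
  $1$ whose linear parts are pairwise linearly independent over $k$.
  Suppose that no prime ideal divides all the values of
  $\pi_1 \cdots \pi_m$ on $\OO_k^2$. Then the set of points in
  $\OO_k^2$ at which each $\pi_i$ generates a non-zero prime ideal is
  not contained in a finite union of lines.
\end{Theorem}

Indeed, if $d = [k:\Q]$ then a box of side $N$ contains
$\gg N^{2d}/(\log N)^m$ such points, whereas it contains only $O(N^d)$
points on any given line.

\begin{Lemma}
  \label{lem:param}
  Let $S_1$ and $S_2$ be as in Lemma~\ref{lem:sets}. There are
  infinitely many $t \in k$ with $t^3 \not= 1$ such that
  \begin{enumerate}
  \item $|3t|_v > 1$ for all $v \in S_1$,
  \item $|t-1|_v < 1$ for all $v \in S_2$, and
  \item all other primes of bad reduction for $C_t$ are inert in $K$.
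  \end{enumerate}
\end{Lemma}

\begin{proof}
  Since the class group is finite, we may choose squares
  $d_1,d_2 \in \OO_k$ such that the primes dividing $d_i$ are exactly
  those in $S_i$, and $9 \mid d_1$. Likewise we may choose
  $f \in \OO_k$ generating a positive power of the conductor of $K/k$.
  It is coprime to $d_1 d_2$, because the primes in $S_1 \cup S_2$
  split in $K$.

  By Lemma~\ref{lem:exist}(i), the field $K$ is not contained in the
  Hilbert class field of $k$. So there is a principal prime ideal
  $(\nu)$, coprime to $f$, that is inert in $K$. Choose
  $e_1,e_2 \in \OO_k$ with $d_1 e_1 \equiv \nu$ and
  $d_2 e_2 \equiv -\nu \pmod{f}$. We define polynomials in
  $\OO_k[U,V]$ by
  \begin{align*}
    \pi_1 &= e_1 + f U, & s &= d_1 \pi_1, & \pi_3 &= r - \zeta s, \\
    \pi_2 &= e_2 + f V, & r &= d_1 \pi_1 + d_2 \pi_2,
          & \pi_4 &= r - \zeta^2 s.
  \end{align*}
  Then $s(r^3 - s^3) = d_1 d_2 \pi_1 \pi_2 \pi_3 \pi_4$, and
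  \begin{equation}
    \label{cong}
    (d_1 \pi_1, \, d_2 \pi_2, \, \pi_3, \, \pi_4) \equiv
    (\nu, \, -\nu, \, -\zeta \nu, \, -\zeta^2 \nu) \pmod{f}.
  \end{equation}

  The linear parts of $\pi_1, \ldots, \pi_4$ are pairwise independent.
  We check the other hypothesis of Theorem~\ref{thm:kai} at a prime
  $\fp$. If $\fp \mid f$ then it follows from~\eqref{cong}. Otherwise
  $(\pi_1,\pi_2)$ takes all values mod $\fp$. If $\fp \mid d_1 d_2$
  then we take $\pi_1 \equiv \pi_2 \equiv 1$. This works since $d_2$
  is coprime to $3 d_1$. If $\fp \nmid d_1 d_2$ then we take
  $r \equiv 0$ and $s \equiv 1$.

  We may therefore specialise $U,V \in \OO_k$ so that each $(\pi_i)$
  is a non-zero prime ideal. We put $t = r/s$, and note that
  $t^3 \not= 1$. The points giving any one value of $t$ lie on a line,
  so infinitely many values of $t$ arise.

  By~\eqref{cong} and Artin reciprocity, each of the ideals
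  $(d_1 \pi_1)$, $(d_2 \pi_2)$, $(\pi_3)$, $(\pi_4)$ has the same
  Artin symbol in $\Gal(K/k)$ as $(\nu)$. Since $d_1$ and $d_2$ are
  squares, the four primes $(\pi_i)$ are inert in $K$. In particular
  none of them belongs to $S_1 \cup S_2$. If $v \in S_1$ then $r$ is a
  unit at $v$, and $|3t|_v = |3/d_1|_v > 1$. If $v \in S_2$ then $s$
  is a unit at $v$, and $|t-1|_v = |d_2|_v < 1$. Finally, the cubic
  $s(X^3+Y^3+Z^3) = 3rXYZ$ has smooth reduction at every prime not
  dividing $3s(r^3-s^3)$. This proves (iii).
\end{proof}

\begin{ProofOf}{Proposition~\ref{prop:curves}}
  Let $t$ be as in Lemma~\ref{lem:param}, and let $E$ be the quadratic
  twist of $C_t$ by $K/k$. By~\eqref{jinv} we obtain infinitely many
  $j$-invariants. We identify $E$ with $C_t$ over $K$. Part (i) holds
  since $C_t[3] \subset C_t(k)$.

  A prime of bad reduction for $E/K$ lies above a prime $v$ of $k$
  that either belongs to $S_1 \cup S_2$ or is inert in $K$. In both
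  cases $a_v = 0$, by Lemmas~\ref{lem:sets} and~\ref{lem:nonsplit}
  respectively. This proves (ii).

  For (iii) we write $\xi \in H^1(k,E[3])$ as $x_1 T_1 + x_2 T_2$, as
  in~\eqref{decomp}, and list the local conditions for $\xi$ to be a
  Selmer element. There is no condition at the infinite places. At a
  prime that does not split in $K$ there is again no condition, since
  $x_{1,v} = x_{2,v} = 0$ by Lemma~\ref{lem:nonsplit}. At a prime $v$
  that splits in $K$ we have $E \isom C_t$ over $k_v$. By
  Lemmas~\ref{lem:local}(ii) and~\ref{lem:cusps} the condition is then
  that
  \begin{itemize}
  \item $x_{2,v} = 0$, if $v \in S_1$,
  \item $x_{1,v} = 0$, if $v \in S_2$,
  \item $x_{1,v}$ and $x_{2,v}$ are unramified, if
    $v \notin S_1 \cup S_2$.
  \end{itemize}
  Thus $\xi \in S^{(3)}(E/k)$ if and only if $x_1 \in H(S_1,S_2)$ and
  $x_2 \in H(S_2,S_1)$. By Lemma~\ref{lem:sets} this says that $x_1$
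  and $x_2$ are multiples of $a$.
\end{ProofOf}

\section{Application to visibility}
\label{sec:vis}

It remains to check that the curves we have constructed have the
properties stated in the introduction.

\medskip

\begin{ProofOf}{Theorem~\ref{thm:main}}
  Let $E/k$ be as in Proposition~\ref{prop:curves}.

  (i) Theorem~\ref{thm:recip} applies to $E/K$. It shows that no class
  $aT$ with $T \not= 0$ lifts to $S^{(9)}(E/K)$, and so none lifts to
  $S^{(9)}(E/k)$. Therefore the map $S^{(9)}(E/k) \to S^{(3)}(E/k)$ is
  zero. Its image contains $E(k)/3E(k)$, and surjects onto
  $3 \big( \Sha(E/k)[9] \big)$. So both these groups are trivial. It
  follows that $E(k)$ is finite and
  \[ \Sha(E/k)[3^\infty] = \Sha(E/k)[3] \isom S^{(3)}(E/k)
    \isom (\Z/3\Z)^2. \]

  (ii) Suppose that $\Sha(E/k)[3]$ is visible in an abelian surface.
  By (i) we may apply Lemma~\ref{lem:reduce}. The resulting elliptic
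  curve $F$ has $F[3] \subset F(K)$, and on restricting to $K$ we have
  $aT \in \delta_F(F(K))$ for all $T \in F[3]$. This is impossible by
  Corollary~\ref{cor:nopair}.

  (iii) Let $k' \subset L$ be a cubic extension of $k$. The class $a$
  vanishes over $L$, and therefore over $k'$, since $[L:k'] = 2$. So
  $\Sha(E/k)[3]$ maps to zero in $H^1(k',E)$. By Shapiro's lemma, as
  in \cite{AS}, it is visible in the Weil restriction of $E$ from $k'$
  to $k$. This is an abelian threefold.
\end{ProofOf}

\section{Comparison with $2$-torsion}
\label{sec:compare}

Fisher \cite{vis2} attaches a threefold to each pair of elements of
$S^{(2)}(E/k)$. Its rational points give $2$-congruent curves on which
both classes come from rational points. He shows that it is birational
to a Brauer-Severi variety, and so satisfies the smooth Hasse
principle.

For $n=3$ the corresponding threefold is obtained as follows. Let $Y$
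be the affine modular curve parametrising elliptic curves $F$ with an
isomorphism $E[3] \isom F[3]$ respecting the Weil pairing. A class in
$H^1(k,E[3])$ determines a family of $3$-coverings over $Y$, and we
take the fibre product of two such families. For the curves $E$ in
Proposition~\ref{prop:curves}, and the classes $aT_1$ and $aT_2$, this
threefold has points everywhere locally, namely on the fibre above
$E$. By Corollary~\ref{cor:nopair} it has no $k$-points. So it is the
Hasse principle that fails in passing from $n=2$ to $n=3$.

\begin{Remark}
  One can see where the argument of Section~\ref{sec:recip} breaks
  down for $n=2$. With $n$ in place of $3$, the
  relation~\eqref{cocycle} becomes
  $b(gh) = b(g) + b(h) + n \psi(g) a(h)$ in $\Z/n^2\Z$, and
  then~\eqref{cube} becomes
  \[ c(g^n) = a(g) + \binom{n}{2} \psi(g) a(g). \]
  The last term vanishes when $n$ is odd. When $n=2$ it survives, and
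  so the contribution of the inert primes depends on the curve $F$.
\end{Remark}

\end{document}
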